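\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Eigenforms and the maximum principle]
{Gradient estimate for eigenforms by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient estimate of Wang and Zhou for linear
combinations of eigenforms of the Hodge Laplacian. The covariant derivative is
commuted with the Dirac operator rather than the Laplacian, so the curvature is
never differentiated. The maximum principle and volume comparison then give the
sharp exponent and an explicit constant, with no Sobolev inequality, iteration
or heat kernel bound.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed connected Riemannian manifold $(M^n,g)$ of volume $V$ and
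diameter $d$, and its Hodge Laplacian $\Delta=-(\dd+\delta)^2$. Fix a degree
$p$ and an $L^2$-orthonormal basis $\{\phi_i\}$ of $p$-forms with
$\Delta\phi_i=-\lambda_i\phi_i$ and $0\le\lambda_1\le\lambda_2\le\cdots$. The
purpose of this note is to give a simple proof of the main theorem of J.~Wang
and L.~Zhou \cite{WZ}.

\begin{theorem}\label{main}
Suppose $|Rm|\le K$. If $\omega=\sum_{i=1}^k b_i\phi_i$ with real coefficients
satisfying $\sum_{i=1}^k b_i^2\le 1$, then
\[
|\nabla\omega|^2+(\lambda_k+1)\,|\omega|^2\le c\,(\lambda_k+1)^{\frac n2+1},
\]
where
\begin{equation}\label{const}
c=260\,n\,(16\sqrt n\,d)^n\,V^{-1}\,e^{(n-1)\sqrt K d}\,
(1+n^3K+d^{-2})^{\frac n2+1}.
\end{equation}
\end{theorem}

Here $|Rm|$ may be the norm of the curvature tensor or of the curvature
operator. We use only that $|R(X,Y)Z|\le K$ for unit vectors $X,Y,Z$. As in
\cite{WZ}, the case $p=1$ controls the Hessian of eigenfunctions.

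\begin{corollary}\label{hess}
Suppose $|Rm|\le K$, and let $f$ be a linear combination of eigenfunctions with
eigenvalues at most $\lambda$ such that $\|f\|_2\le1$. Then
$|\nabla\dd f|^2\le c\,\lambda\,(\lambda+1)^{\frac n2+1}$.
\end{corollary}

The obstacle in Theorem \ref{main} is that the Bochner formula for
$|\nabla\omega|^2$ contains $\nabla Rm$, on which $c$ must not depend. Wang and
Zhou multiply that formula by powers of a test function, remove $\nabla Rm$ by
integration by parts, and run a Moser iteration, which needs a geometric bound
for the Sobolev constant. They build on the work of Li \cite{L} on linear
combinations of eigenforms, and on estimates for a single eigensection in
Aubry's thesis and in Ballmann, Br\"uning and Carron \cite{BBC}. Roos \cite{Ro}
follows the same method. The theorem can also be deduced from the recent
gradient bound of Y.~Han and B.~Wang \cite[Section 4]{HW} for the heat kernel
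on forms. That bound rests on the Li--Yau heat kernel estimate, harmonic
coordinates for the metric lifted to a tangent space, and $L^q$ regularity for
parabolic systems.

Our proof does not meet $\nabla Rm$ at all. The Dirac operator $D=\dd+\delta$
extends to the bundle in which $\nabla\omega$ takes its values, and
$D\nabla\omega-\nabla D\omega$ is a contraction of $Rm$ with $\omega$. The
maximum principle bounds any section $s$ by an average of $|s|^2$ and a small
multiple of $\sup|Ds|$. For $s=\nabla\omega$ the latter term can be absorbed,
because $D$ preserves the eigenspaces of $\Delta$ on forms of mixed degree. The
only geometric theorem we quote is the Bishop--Gromov volume comparison, and
all dimensions are treated at once.

The separate ingredients are known. The formulas for $D$ are standard
\cite{LM}, and the test function in Lemma \ref{dirac} is of Bernstein's
classical type. Estimating $\dd$ and $\delta$ by commuting them with a semigroup
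goes back at least to Bakry \cite{B}; see also Driver and Thalmaier \cite{DT}.
Closest to Lemma \ref{dirac} is the work of Cheng, Thalmaier and Thompson
\cite[Theorem 4.1]{CTT}, who integrate a semigroup bound of order $t^{-1/2}$ to
estimate $\dd\omega$ and $\delta\omega$, though not $\nabla\omega$, by $\omega$
and $\Delta\omega$. Maximizing over all linear combinations is a device from
\cite{L,WZ}, and our final volume argument is the one used for functions in
\cite[Section 2]{WZ}. What appears to be new is the use of a first order
estimate on the section $\nabla\omega$ itself, in Lemma \ref{bern}.

Section 2 contains the estimate for $D$, and Section 3 applies it to eigenforms.

\section{Analysis of the Dirac operator}

Assume from now on that $|Rm|\le K$, and put $\kappa=n^3K$. Let
$\Lambda=\bigoplus_q\Lambda^qT^*M$. For a local orthonormal frame $\{e_i\}$
with dual coframe $\{e^i\}$, set $\gamma_i=e^i\wedge{}-\iota_{e_i}$. These are
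skew-symmetric isometries of $\Lambda$ with
$\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. They also act on
$T^*M\otimes\Lambda$, through the second factor. On both bundles, equipped with
the Levi-Civita connection, we have the Dirac operator
\[
D=\sum_i\gamma_i\nabla_i .
\]
It is elliptic and formally self-adjoint, and it equals $\dd+\delta$ on
$\Lambda$ \cite[Chapter II, \S5]{LM}. By the Cauchy--Schwarz inequality,
$|Ds|^2\le n|\nabla s|^2$.

Write $R_{ij}=R(e_i,e_j)$. At a point where all $\nabla e_i$ vanish, the
definition of $D$ gives
\begin{gather*}
D^2s=\sum_{i,j}\gamma_i\gamma_j\nabla_i\nabla_js
=-\sum_i\nabla_i\nabla_is+\sum_{i<j}\gamma_i\gamma_jR_{ij}s,\\
D\nabla\omega-\nabla D\omega
=\sum_{i,j}e^j\otimes\gamma_i(\nabla_i\nabla_j-\nabla_j\nabla_i)\omega
=\sum_{i,j}e^j\otimes\gamma_iR_{ij}\omega
\end{gather*}
for any section $s$ of either bundle and any form $\omega$. Since $R_{ij}$ acts
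as a derivation, its operator norm is at most $nK$ on $\Lambda$ and at most
$(n+1)K$ on $T^*M\otimes\Lambda$. Both $\binom n2(n+1)K$ and $n^{5/2}K$ are at
most $\kappa$. Hence
\begin{gather}
\Delta|s|^2\ge 2|\nabla s|^2-2\langle D^2s,s\rangle-2\kappa|s|^2,\label{boch}\\
|D\nabla\omega|\le|\nabla D\omega|+\kappa|\omega|.\label{comm}
\end{gather}

Let $P_t=e^{t\Delta}$ be the heat semigroup on functions. It preserves
constants and, by the maximum principle, inequalities. The semigroup
$e^{-tD^2}$, defined by expansion in eigensections of $D$, commutes with $D$.
For smooth $\sigma$, the section $e^{-tD^2}\sigma$ is smooth on
$M\times[0,\infty)$.

\begin{lemma}\label{dirac}
For every smooth section $s$ of $T^*M\otimes\Lambda$ and every $t\ge0$,
\[
e^{-\kappa t}|s|\le\big(P_t|s|^2\big)^{\frac12}+\sqrt{2nt}\,\|Ds\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $u=e^{-tD^2}\sigma$ with $\sigma$ smooth, and let
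$F=|u|^2+\frac{2t}{n}|Du|^2$. Both $u$ and $Du$ are annihilated by
$\partial_t+D^2$. Applying \eqref{boch} to each of them, we get
\[
(\partial_t-\Delta)F\le-2|\nabla u|^2+\tfrac2n|Du|^2+2\kappa F\le2\kappa F.
\]
Thus $e^{-2\kappa t}F-P_t|\sigma|^2$ is a subsolution of the heat equation which
vanishes at $t=0$. By the maximum principle,
\begin{equation}\label{heat}
|e^{-tD^2}\sigma|^2+\tfrac{2t}{n}\,|De^{-tD^2}\sigma|^2
\le e^{2\kappa t}P_t|\sigma|^2 .
\end{equation}
Now write
\[
s=e^{-tD^2}s+\int_0^tDe^{-\tau D^2}(Ds)\,d\tau .
\]
By \eqref{heat} with $\sigma=s$, the first term has norm at most
$e^{\kappa t}(P_t|s|^2)^{1/2}$. By \eqref{heat} with $\sigma=Ds$, the integrand
has norm at most $e^{\kappa t}\sqrt{n/(2\tau)}\,\|Ds\|_\infty$. Integration in
$\tau$ finishes the proof.
\end{proof}

\section{Gradient estimate for linear combinations of eigenforms}

Fix $\lambda\ge0$, and let $E$ be the finite dimensional space spanned by the
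eigenforms \emph{of all degrees} with eigenvalues at most $\lambda$. Since
$D^2=-\Delta$ on forms, $D$ maps $E$ into itself, and
$\|D\omega\|_2\le\sqrt\lambda\,\|\omega\|_2$ on $E$. Define
\[
L=\max\|\omega\|_\infty,\qquad G=\max\|\nabla\omega\|_\infty,
\]
both maxima being over the unit ball $\{\omega\in E:\|\omega\|_2\le1\}$.

\begin{lemma}\label{bern}
If $A>\lambda+\kappa$, then $G\le8\sqrt{nA}\,L$.
\end{lemma}

\begin{proof}
Choose $\omega$ in the unit ball and $x\in M$ with $|\nabla\omega|(x)=G$. As
$D\omega$ and $D^2\omega$ lie in $E$, we have
$|\nabla D\omega|\le\sqrt\lambda\,G$ and $|D^2\omega|\le\lambda L$. So
\eqref{comm} and \eqref{boch} give
\[
|D\nabla\omega|\le\sqrt A\,G+AL,\qquad
|\nabla\omega|^2\le\tfrac12\Delta|\omega|^2+AL^2 .
\]
Apply $P_t$ to the second inequality and average over $0\le t\le T$, where
$T=\frac1{8nA}$. Since $P_t\Delta=\partial_tP_t$,
\[
\frac1T\int_0^TP_t|\nabla\omega|^2\,dt
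\le\frac{P_T|\omega|^2-|\omega|^2}{2T}+AL^2\le5nAL^2 .
\]
Hence $(P_t|\nabla\omega|^2)(x)\le5nAL^2$ for some $t\in[0,T]$. For this $t$ we
have $e^{-\kappa t}\ge1-AT\ge\frac78$ and $\sqrt{2nt}\le\frac1{2\sqrt A}$.
Lemma \ref{dirac} for $s=\nabla\omega$, evaluated at $x$, now yields
\[
\tfrac78\,G\le\sqrt{5nA}\,L+\tfrac12\,G+\tfrac12\sqrt A\,L
\le3\sqrt{nA}\,L+\tfrac12\,G,
\]
which is the assertion.
\end{proof}

It remains to bound $L$. Theorem \ref{main} is contained in the case
$\lambda=\lambda_k$ of the next statement.

\begin{theorem}\label{full}
With $c$ as in \eqref{const},
\[
G^2+(\lambda+K+1)\,L^2\le c\,(\lambda+1)^{\frac n2+1}.
\]
\end{theorem}

\begin{proof}
Take $A=(1+\kappa+d^{-2})(\lambda+1)$ and $r=\frac1{16\sqrt{nA}}$, so that
$A\ge\lambda+\kappa+1$ and $r\le d$. Choose $\omega$ in the unit ball and
$x\in M$ with $|\omega|(x)=L$. The function $|\omega|$ is $G$-Lipschitz, and
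$Gr\le L/2$ by Lemma \ref{bern}. Therefore $|\omega|\ge L/2$ on the geodesic
ball $B_x(r)$, and
\[
1\ge\int_M|\omega|^2\ge\tfrac14L^2\operatorname{vol}B_x(r).
\]
As $Ric\ge-(n-1)K$, the Bishop--Gromov theorem bounds
$V/\operatorname{vol}B_x(r)$ by the ratio of the volumes of the balls of radii
$d$ and $r$ in the simply connected space of constant curvature $-K$. Since
$a\le\sinh a\le ae^a$ for $a\ge0$, this ratio is at most
$(d/r)^ne^{(n-1)\sqrt Kd}$. Thus
\[
L^2\le4\,(16\sqrt n\,d)^n\,V^{-1}\,e^{(n-1)\sqrt Kd}\,A^{\frac n2}.
\]
Using Lemma \ref{bern} once more,
\[
G^2+(\lambda+K+1)L^2\le65\,nA\,L^2\le c\,(\lambda+1)^{\frac n2+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{hess}]
The form $\dd f=Df$ lies in $E$ and has $L^2$ norm at most $\sqrt\lambda$.
Hence $|\nabla\dd f|^2\le\lambda G^2$, and Theorem \ref{full} applies.
\end{proof}

We note in closing that the volume and the diameter enter only through the
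bound for $L$. Lemma \ref{bern} gives the scale invariant inequality
$G\le8\sqrt{n(\lambda+n^3K)}\,L$ on every closed manifold with $|Rm|\le K$,
however collapsed.

\begin{thebibliography}{CTT}

\bibitem[B]{B} D. Bakry, \emph{\'Etude des transformations de Riesz dans les
vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de
Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

\bibitem[BBC]{BBC} W. Ballmann, J. Br\"uning and G. Carron, \emph{Eigenvalues
and holonomy}, Int. Math. Res. Not. (2003), 657--665.

\bibitem[CTT]{CTT} L.-J. Cheng, A. Thalmaier and J. Thompson,
\emph{Quantitative $C^1$-estimates by Bismut formulae}, arXiv:1707.07121.

\bibitem[DT]{DT} B. Driver and A. Thalmaier, \emph{Heat equation derivative
formulas for vector bundles}, J. Funct. Anal. 183 (2001), 42--108.

\bibitem[HW]{HW} Y. Han and B. Wang, \emph{The covariant Riesz transforms on
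Riemannian manifolds}, arXiv:2603.22963.

\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin Geometry},
Princeton University Press, 1989.

\bibitem[L]{L} P. Li, \emph{On the Sobolev constant and the $p$-spectrum of a
compact Riemannian manifold}, Ann. Sci. \'Ecole Norm. Sup. (4) 13 (1980),
451--468.

\bibitem[Ro]{Ro} S. Roos, \emph{Estimates for eigensections of Riemannian
vector bundles}, arXiv:1511.08006.

\bibitem[WZ]{WZ} J. Wang and L. Zhou, \emph{Gradient estimate for eigenforms of
Hodge Laplacian}, arXiv:1109.4968.

\end{thebibliography}
\end{document}
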